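\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,times,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
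\newcommand{\cut}[1]{\|#1\|_{\square}}
\newcommand{\cutN}[1]{\|#1\|_{\square,N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A criterion for the confinement of Poisson extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_\phi$ be a compact group extension of an infinite measure preserving transformation $T$. Benzoni, Roy and de la Rue proved that the associated Poisson extension is confined if $T_\phi$ has infinite ergodic index, or if $\phi$ is trivial and $T$ has infinite ergodic index. We determine exactly when it is confined. If the Poisson suspension of $T$ is ergodic and the group is non-trivial, the answer does not depend on the cocycle: confinement holds if and only if $T$ is conservative. This follows from a criterion valid for every distal extension of every $\sigma$-finite system. The method also gives necessary and sufficient conditions for relative unique ergodicity and for all ergodic splittings to be Poisson. Finally, we show that distal systems are the only ergodic fibres that give confinement over every conservative ergodic infinite base, and that zero entropy cannot replace distality.
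\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

An extension of probability preserving systems is \emph{confined} when, in any joining, a system that is independent of the factor is independent of the whole extension. Benzoni introduced this property in \cite{Benzoni}, in connection with dynamical filtrations. In \cite{BRR}, Benzoni, Roy and de la Rue studied it for Poisson suspensions. From a $\sigma$-finite system $(X,\mu,T)$, a compact group $G$ and a cocycle $\phi:X\to G$, they formed the skew product $T_\phi(x,g):=(Tx,g\,\phi(x))$ and the Poisson extension
\begin{equation}\label{eq:ext}
\big((X\times G)^*,(\mu\otimes m_G)^*,(T_\phi)_*\big)\longrightarrow (X^*,\mu^*,T_*).
\end{equation}
For $\mu(X)=\infty$, they proved that \eqref{eq:ext} is confined when $\phi$ is trivial and $T$ has infinite ergodic index \cite[Theorem 2.2]{BRR}, and when $T_\phi$ has infinite ergodic index \cite[Theorem 3.1]{BRR}. They also showed that confinement fails for the trivial cocycle over a translation of $\bbR$. To our knowledge, these are the best results available. Both positive results rest on the splitting theorem of Janvresse, Roy and de la Rue \cite{JRR}, whose proof uses the ergodicity of all Cartesian powers.

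We show that Cartesian powers play no role in the problem. \emph{If $T_*$ is ergodic and $G$ is non-trivial, then, whatever the cocycle, \eqref{eq:ext} is confined if and only if $T$ is conservative} (Corollary \ref{cor:main}). Neither $T$ nor $T_\phi$ has to be ergodic. The square $T\times T$ may even be dissipative, as it is for the shift on the trajectories of the simple random walk on $\bbZ^2$.

In Section \ref{sect:main}, we prove this as part of a criterion for distal extensions, with no assumption on the base (Theorem \ref{thm:main}). There are only two obstructions to confinement: non-trivial fibres above the dissipative part, and new square integrable eigenfunctions.

In Section \ref{sect:marked}, we return to the two ingredients of \cite{BRR}, namely relative unique ergodicity and the splitting theorem. In each of them, we replace the infinite ergodic index by a condition on bounded eigenfunctions which is necessary and sufficient (Theorems \ref{thm:rue} and \ref{thm:split}).

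In Section \ref{sect:beyond}, we ask whether distality can be dropped. An ergodic probability preserving system $\bfY$ turns out to be distal exactly when $(\bfX\otimes\bfY)^*\to\bfX^*$ is confined for all conservative ergodic infinite $\bfX$ (Theorem \ref{thm:distal}). We also build non-confined Poisson extensions of zero entropy for which both underlying systems have infinite ergodic index (Proposition \ref{prop:rigid}).

\subsection{Notation for $\sigma$-finite systems}

A \emph{system} $\bfX=(X,\mu,T)$ consists of a standard Borel space, a $\sigma$-finite measure and an invertible measure preserving transformation. It has \emph{infinite ergodic index} if all its Cartesian powers are conservative and ergodic. An \emph{eigenfunction} is a non-zero measurable $e:X\to\bbC$ such that $e\circ T=\lambda e$ for some $\lambda$ in the unit circle $\bbU$. The value $\lambda=1$ is allowed. Our function spaces are real, and we complexify them when we speak of eigenvectors. We write $m(f)$ for $\int f\,dm$.

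Up to a null set, $X$ is a disjoint union of invariant sets
\[
X=X_d\sqcup X_+\sqcup X_0 .
\]
The \emph{dissipative part} $X_d$ is a countable union of wandering sets. It equals $\{\sum_{t\geq0} f\circ T^t<\infty\}$ for any integrable $f>0$ (see \cite[Chapter 1]{Aaronson}). The set $X_+$ is a countable union of invariant sets of finite measure. On $X_0$, the transformation is conservative and has no invariant set of finite positive measure.

Let $\pi:\bfZ=(Z,\rho,R)\to\bfX$ be a factor map, so that $\pi\circ R=T\circ\pi$ and $\pi$ sends $\rho$ to $\mu$. The dissipative part of $\bfZ$ is then $\pi^{-1}X_d$. We write $\rho=\int\rho_x\,d\mu(x)$, where $\rho_x$ is a probability measure on $\pi^{-1}\{x\}$, and we set $E_XF(x):=\rho_x(F)$. Viewing $L^2(\mu)$ as a subspace of $L^2(\rho)$, we denote its orthogonal complement by
\[
\calH(\bfZ|\bfX):=\{F\in L^2(\rho)\;:\;E_XF=0\}.
\]

\subsection{Confined extensions and distal extensions}

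Among the equivalent definitions of confinement \cite[Proposition 3.3]{Benzoni}, we use the following one.

\begin{defi}
An extension $\pi:\bfY'\to\bfY$ of probability preserving systems is \emph{confined} if, for every probability preserving system $\bfW$, the product measure is the only joining of $\bfY'$ and $\bfW$ under which $\pi$ is independent of $\bfW$.
\end{defi}

For an extension $\pi:\bfZ\to\bfX$ of $\sigma$-finite systems, a \emph{generalized eigenfunction} is a bounded measurable map $\psi:Z\to\bbR^d$ such that
\[
\psi(Rz)=\Lambda(\pi z)\,\psi(z)\quad\text{a.e.},
\]
where $\Lambda$ is a measurable map from $X$ to the orthogonal group $O(d)$.

\begin{defi}
The extension $\bfZ\to\bfX$ is \emph{isometric} if $\pi$ and the generalized eigenfunctions generate the $\sigma$-algebra of $Z$, modulo $\rho$. It is \emph{distal} if there is an increasing family of factors $(\bfZ_\alpha)_{\alpha\leq\alpha_0}$, with $\alpha_0$ a countable ordinal, such that $\bfZ_0=\bfX$, $\bfZ_{\alpha_0}=\bfZ$, each $\bfZ_{\alpha+1}\to\bfZ_\alpha$ is isometric, and $\bfZ_\alpha$ is generated by its predecessors when $\alpha$ is a limit ordinal.
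\end{defi}

All compact groups in this paper are metrizable. Every compact extension $(X\times G,\mu\otimes m_G,T_\phi)$, where $m_G$ is the Haar probability measure, is isometric. Indeed, if $\tau:G\to O(d)$ is a representation and $v\in\bbR^d$, then
\begin{equation}\label{eq:psi}
\psi(x,g):=\tau(g)^{-1}v
\end{equation}
is a generalized eigenfunction with $\Lambda=\tau(\phi)^{-1}$, and the Peter--Weyl theorem applies. Restricting to vectors fixed by a closed subgroup, we also get the skew products with homogeneous fibres. So the towers of the Furstenberg--Zimmer theory \cite[Chapters 9 and 10]{Glasner} are distal in our sense. Finally, $T\times\Id_K$ is an isometric extension of $T$ for any standard probability space $K$.

\subsection{Poisson suspensions and random colourings}\label{sect:poisson}

We denote by $X^*$ the space of counting measures on $X$, and by $\mu^*$ the law of the Poisson process of intensity $\mu$. Points are always counted with multiplicity. Letting $T_*$ move each point by $T$ gives the \emph{Poisson suspension} $\bfX^*=(X^*,\mu^*,T_*)$. It is ergodic exactly when $\mu(X_+)=0$, and it is then weakly mixing (see \cite[Section 1.1]{JRR}).

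A factor map $\pi:\bfZ\to\bfX$ induces the \emph{Poisson extension} $\pi_*:\bfZ^*\to\bfX^*$. Let $\eta$ have law $\rho^*$ and let $\omega:=\pi_*\eta$. Given $\omega$, the points of $\eta$ are drawn independently, with law $\rho_x$ above each point $x$ of $\omega$ \cite[Chapter 5]{LP}. The centred integral $\hat\eta(F):=\eta(F)-\rho(F)$ extends from $L^1(\rho)\cap L^2(\rho)$ to an isometry from $L^2(\rho)$ into $L^2(\rho^*)$, and
\begin{equation}\label{eq:cond}
\bbE[\hat\eta(F)\,|\,\omega]=\hat\omega(E_XF).
\end{equation}

The \emph{$n$-colouring} of an arbitrary point process $\eta$ is the decomposition $\eta=\eta_1+\dots+\eta_n$ obtained by giving each point a uniform colour in $\{1,\dots,n\}$, independently of everything else. This operation preserves invariance under the dynamics. If $\eta$ is Poisson of intensity $\nu$, the $\eta_i$ are independent Poisson processes of intensity $\nu/n$. As in \cite{JRR}, we will recognize Poisson processes from their moments.

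\begin{lem}\label{lem:moments}
Let $\eta$ be a point process and $\nu$ a $\sigma$-finite measure on a standard Borel space. Assume that, for every $n$, the $n$-colouring of $\eta$ satisfies
\[
\bbE\prod_{i=1}^n\eta_i(B_i)=\prod_{i=1}^n\frac{\nu(B_i)}{n}
\]
for all $B_i$ in a generating $\pi$-system of sets of finite measure which contains an exhausting sequence. Then $\eta$ has law $\nu^*$.
\end{lem}

\begin{proof}
The left-hand side is $n^{-n}$ times the $n$-th factorial moment measure of $\eta$, evaluated on $B_1\times\dots\times B_n$. So these measures are the $\nu^{\otimes n}$, which characterizes the Poisson process \cite[Chapter 4]{LP}.
\end{proof}

\section{A Poisson extension over a distal extension}\label{sect:main}

This section is devoted to our main result.

\begin{thm}\label{thm:main}
Let $\pi:\bfZ\to\bfX$ be a distal extension of $\sigma$-finite systems. The Poisson extension $\bfZ^*\to\bfX^*$ is confined if and only if both of the following hold:
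\begin{enumerate}[label=(\alph*)]
\item $\pi$ is an isomorphism above the dissipative part of $\bfX$, i.e.\ every function in $\calH(\bfZ|\bfX)$ vanishes on $\pi^{-1}X_d$;
\item every eigenfunction of $R$ that lies in $L^2(\rho)$ is a function of $\pi$, i.e.\ $\calH(\bfZ|\bfX)$ contains no eigenfunction.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Assume that $\bfX^*$ is ergodic. If $T$ is conservative, then $\bfZ^*\to\bfX^*$ is confined for every distal extension $\bfZ$ of $\bfX$. For any non-trivial compact group $G$ and any cocycle $\phi:X\to G$, the extension \eqref{eq:ext} is confined if and only if $T$ is conservative.
\end{cor}

\begin{proof}
An eigenfunction $F\in L^2(\rho)$ would give a non-zero invariant integrable function $E_X|F|^2$ on $X$, whereas $\mu(X_+)=0$. So (b) holds. Condition (a) holds if $\mu(X_d)=0$, and for a non-trivial group extension it holds only in that case.
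\end{proof}

We prove the necessity of (a) and (b) in Section \ref{sect:obstructions}. For the converse, we must show that certain mixed moments vanish. By invariance, such a moment equals its own time average, and we bound this average by the worst possible choice of a point of $Z$ above each point of $X$. In Sections \ref{sect:sampling} and \ref{sect:estimate}, we control this worst case by a deterministic seminorm. That seminorm is studied beforehand, in Section \ref{sect:seminorm}, where conservativity allows us to make it small by a small perturbation in $L^2$. We put everything together in Section \ref{sect:conclusion}.

\subsection{Two obstructions to confinement}\label{sect:obstructions}

\begin{prop}\label{prop:necessity}
Let $\bfZ\to\bfX$ be any extension. If $\bfZ^*\to\bfX^*$ is confined, then (a) and (b) hold.
\end{prop}

\begin{proof}
Let $\eta$ have law $\rho^*$ and set $\omega:=\pi_*\eta$.

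Assume that (a) fails. There is then a wandering set $A$ of finite measure such that some bounded function on $\pi^{-1}A$ is not a function of $\pi$. Subtracting its conditional expectation and rescaling, we get $F\neq0$, supported in $\pi^{-1}A$, with $|F|\leq1$ and $E_XF=0$. Set
\[
\Psi(\eta):=\eta(F)\,\one_{\omega(A)=1}.
\]
Given $\eta$, draw independent signs $(w_t)_{t\in\bbZ}$ with means $\Psi(R_*^t\eta)$. This defines a joining of $\bfZ^*$ with a shift. The variable $\Psi(R_*^t\eta)$ only depends on the points above $T^{-t}A$, and these sets are disjoint. So, given $\omega$, these variables are independent and centred, and the $w_t$ are independent uniform signs. Thus $(w_t)$ is independent of $\omega$. It is not independent of $\eta$, since $\bbE[w_0\Psi]=\bbE[\Psi^2]>0$.

Assume that (b) fails, and let $F\in\calH(\bfZ|\bfX)$ be an eigenfunction. Then $\hat\eta(F)$ is an eigenfunction of $R_*$, and by \eqref{eq:cond} it is not a function of $\omega$. The same is true of $\hat\eta(F)\one_{|\hat\eta(F)|\leq r}$ for large $r$. Subtracting the conditional expectation and rescaling, we get an eigenfunction $\Psi$ of $R_*$ with $|\Psi|\leq1$ and $\bbE[\Psi\,|\,\omega]=0$. The measure with density
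\[
1+\re\big(\Psi(\eta)\overline{\Psi(\eta')}\big)
\]
with respect to $\rho^*\otimes\rho^*$ is a self-joining of $\bfZ^*$ under which $\omega$ is independent of $\eta'$. It is not the product joining.
\end{proof}

\subsection{A seminorm associated with an orthogonal cocycle}\label{sect:seminorm}

Fix a measurable map $\Lambda:X\to O(d)$. For maps $f,b:X\to\bbR^d$, set
\[
Vf(x):=\Lambda(x)^{-1}f(Tx),\qquad \langle b,f\rangle:=\int b(x)\cdot f(x)\,d\mu(x).
\]
The operator $V$ is an invertible isometry of each $L^p:=L^p(\mu;\bbR^d)$, and it preserves the pairing. We say that $f\in L^2$ has \emph{continuous spectrum} if it is orthogonal to the eigenvectors of $V$ in $L^2$. By Wiener's lemma, we then have
\begin{equation}\label{eq:wiener}
\frac1{N^2}\sum_{0\leq s,t<N}|\langle V^sf,V^tf\rangle|\longrightarrow0 .
\end{equation}
The pointwise norm of an eigenvector is $T$-invariant. So every $f\in L^2$ supported in $X_0$ has continuous spectrum.

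Let $\bbB$ be the closed unit ball of $L^\infty$ with the weak$^*$ topology. It is a compact metrizable space, and $V$ is a homeomorphism of $\bbB$. For $f\in L^1$, define
\[
\cutN f:=\max_{b\in\bbB}\frac1N\sum_{t=0}^{N-1}|\langle b,V^tf\rangle|,\qquad \cut f:=\limsup_{N\to\infty}\cutN f .
\]

\begin{lem}\label{lem:finite}
If $f\in L^2$ has continuous spectrum and is supported in an invariant set $A$ of finite measure, then $\cut f=0$.
\end{lem}

\begin{proof}
For suitable signs $a_t$, we have $\cutN f=\|\frac1N\sum_ta_tV^tf\|_1\leq\mu(A)^{1/2}\|\frac1N\sum_ta_tV^tf\|_2$. This tends to $0$ by \eqref{eq:wiener}.
\end{proof}

On $X_0$, we have the following substitute.

\begin{prop}\label{prop:approx}
Let $f\in L^1\cap L^2$ be supported in $X_0$, and let $\eps>0$. There exists $f'\in L^1\cap L^2$, supported in $X_0$, such that
\[
\|f'\|_1\leq2\|f\|_1,\qquad\|f-f'\|_2\leq\eps,\qquad\cut{f'}\leq\eps .
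\]
\end{prop}

Its proof relies on the next lemma, which is the only place where conservativity is used. The argument is that of Weil's lemma, according to which a locally compact monothetic group is compact or discrete \cite{Weil}. Meyerovitch's theorem that there is no non-zero equivariant map from $X$ to $L^1(\mu)$ when $\bfX$ is conservative, ergodic and infinite \cite[Section 5]{Meyerovitch} is a statement of the same kind.

\begin{lem}\label{lem:recurrence}
Assume that $X=X_0$. Let $U$ be a bijective isometry of a separable metric space $M$, and let $\gamma:X\to M$ be measurable, with $\gamma\circ T=U\circ\gamma$ a.e. Then $\mu(\gamma^{-1}O)\in\{0,\infty\}$ for every open set $O\subset M$.
\end{lem}

\begin{proof}
The image $\nu$ of $\mu$ under $\gamma$ is $U$-invariant. Suppose that $0<\nu(O)<\infty$. Using conservativity and a countable base of $M$, we see that $\nu$-almost every $p$ lies in the support of $\nu$ and satisfies $\liminf_{n\to+\infty}\dist(U^np,p)=0$. Fix such a point $p\in O$, and $r>0$ with $B(p,2r)\subset O$. The set
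\[
E:=\{n\in\bbZ:\dist(U^np,p)<r\}
\]
is symmetric and contains $0$.

For $0<s<r$, the balls $B(U^np,s)$, $n\in E$, lie in $O$ and have the same positive measure. So $\{U^np:n\in E\}$ is totally bounded. Cover it by finitely many balls $B(U^{m_i}p,r/2)$. Adding to the $m_i$ a large $m$ such that $\dist(U^mp,p)<r/2$, we get a cover by balls $B(U^{n_i}p,r)$, where $1\leq n_i\leq L$ for some $L$.

For every $n\in E$, one of the integers $n-n_i$ is therefore in $E$. Starting from $0$ and using the symmetry of $E$, we obtain $\bbZ=E+\{0,\dots,L\}$. Hence
\[
\bigcup_{n\in\bbZ}U^nB(p,r)\subset\bigcup_{j=0}^LU^jB(p,2r).
\]
The preimage of the left-hand side under $\gamma$ is an invariant set of finite positive measure, which is a contradiction.
\end{proof}

To apply this, we express the seminorm through invariant measures on $\bbB$. Let $b_N$ achieve the maximum in $\cutN f$. Along a subsequence that realizes the upper limit, take a limit point of $\frac1N\sum_{t<N}\delta_{V^{-t}b_N}$. This is a $V$-invariant probability measure $Q$ on $\bbB$, depending on $f$, such that
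\begin{equation}\label{eq:Q}
\cut f=\int_\bbB|\langle b,f\rangle|\,dQ(b).
\end{equation}

We also fix a Borel map $(x,b)\mapsto\gamma_x(b)$ from $X\times\bbB$ to the unit ball of $\bbR^d$ such that, for each $b$, we have $\gamma_x(b)=b(x)$ for a.e.\ $x$. To get one, average $b$ over the cells of a refining and generating sequence of finite partitions, with respect to a probability measure equivalent to $\mu$. Then take the limit where it exists, and $0$ elsewhere. For any $V$-invariant probability measure $Q$, the map $x\mapsto\gamma_x$ is measurable from $X$ to $L^2(Q;\bbR^d)$, and Fubini's theorem gives
\begin{equation}\label{eq:gamma}
\gamma_{Tx}=\Lambda(x)\,(\gamma_x\circ V)\quad\text{in }L^2(Q;\bbR^d),\text{ for a.e. }x.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
We may assume that $X=X_0$. Consider the convex set
\[
C:=\{h\in L^1\cap L^2:\|h\|_1\leq\|f\|_1,\ \|h\|_2\leq\eps\}.
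\]
It suffices to prove that $\inf_{h\in C}\cut{f-h}=0$.

Let $\calM$ be the set of signed measures $m$ on $\bbB$ such that $-Q\leq m\leq Q$ for some $V$-invariant probability measure $Q$. It is convex and weak$^*$ compact. The map $(m,h)\mapsto\int\langle b,f-h\rangle\,dm(b)$ is affine and continuous in each variable, with the $L^1$ topology on $C$. So \eqref{eq:Q} and the minimax theorem \cite{Sion} give
\begin{equation}\label{eq:minimax}
\inf_{h\in C}\cut{f-h}\leq\inf_{h\in C}\max_{m\in\calM}\int\langle b,f-h\rangle\,dm=\max_{m\in\calM}\inf_{h\in C}\int\langle b,f-h\rangle\,dm .
\end{equation}
Fix $m\in\calM$, and write $m=aQ$ with $Q$ invariant and $|a|\leq1$. The integral in \eqref{eq:minimax} equals $\langle u,f-h\rangle$, where
\[
u(x):=\int a\,\gamma_x\,dQ .
\]
We have to show that $\inf_{h\in C}\langle u,f-h\rangle\leq0$, and we may assume that $u\neq0$.

Let $M$ be the quotient of $L^2(Q;\bbR^d)$ by the isometric action of the compact group $O(d)$. It is a separable metric space, on which composition with $V$ induces a bijective isometry $U$. By \eqref{eq:gamma}, the class of $\gamma_{Tx}$ is the image under $U$ of the class of $\gamma_x$. Moreover, $|u(x)|$ is a continuous function of the class of $\gamma_x$. Lemma \ref{lem:recurrence} thus shows that
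\[
\mu(|u|>r)=\infty\quad\text{whenever }0<r<\|u\|_\infty .
\]
For such an $r$, choose $A\subset\{|u|>r\}$ of large finite measure, and set
\[
h:=\frac{\|f\|_1}{\mu(A)}\,\one_A\,\frac u{|u|}.
\]
We have $\|h\|_1=\|f\|_1$ and $\|h\|_2=\|f\|_1\,\mu(A)^{-1/2}$, so $h\in C$ if $\mu(A)$ is large enough. Finally, $\langle u,f-h\rangle\leq(\|u\|_\infty-r)\|f\|_1$, and we let $r$ tend to $\|u\|_\infty$.
\end{proof}

\subsection{A sampling inequality}\label{sect:sampling}

For a measure $m$ on $X$ and $h\in L^1(m;\bbR^N)$, consider the compact convex set
\[
\Gamma(m,h):=\Big\{\int\kappa h\,dm\;:\;\kappa:X\to[-1,1]\text{ measurable}\Big\}\subset\bbR^N .
\]
We compare $\Gamma(\omega,h)$ with $\Gamma(\mu,h)$ when $\omega$ is a Poisson process. The proof transposes to this setting the symmetrization and contraction argument used by Rudelson and Vershynin \cite[Section 4]{RV} to bound the cut norm of a random submatrix. Related subsampling theorems for sparse structures are proved in \cite{BHHS}.

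\begin{lem}\label{lem:sampling}
Let $\omega,\omega'$ be independent Poisson processes of intensity $\mu$, let $h\in L^1(\mu;\bbR^N)$, and let $p$ be a seminorm on $\bbR^N$. Then
\[
\bbE\max_{\Gamma(\omega,h)}p\;\leq\;\max_{\Gamma(\mu,h)}p+\bbE\,p\big(\omega(h)-\omega'(h)\big).
\]
\end{lem}

\begin{proof}
Write $p(v)=\max_{y\in D}y\cdot v$, with $D$ compact. Then $\max_{\Gamma(m,h)}p=\max_{y\in D}m(|y\cdot h|)$. By Jensen's inequality,
\[
\bbE\max_{\Gamma(\omega,h)}p-\max_{\Gamma(\mu,h)}p\leq\bbE\max_{y\in D}\,(\omega-\mu)(|y\cdot h|)\leq\bbE\max_{y\in D}\,(\omega-\omega')(|y\cdot h|).
\]
Given $\omega+\omega'=\sum_j\delta_{x_j}$, the measure $\omega-\omega'$ is distributed as $\sum_j\epsilon_j\delta_{x_j}$, with independent uniform signs $\epsilon_j$. Also, $\sum_j|h(x_j)|<\infty$ almost surely. With the $x_j$ fixed and $s_j(y):=y\cdot h(x_j)$, it remains to see that
\[
\bbE\max_{y\in D}\sum_j\epsilon_j|s_j(y)|\leq\bbE\max_{y\in D}\sum_j\epsilon_js_j(y).
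\]
This is Talagrand's contraction inequality \cite[(4.20)]{LT}, whose proof is short in this case. For continuous functions $A$ and $s$ on $D$, we have
\begin{align*}
\max(A+|s|)+\max(A-|s|)&\leq\max_{y,y'}\big(A(y)+A(y')+|s(y)-s(y')|\big)\\
&=\max(A+s)+\max(A-s).
\end{align*}
Conditioning on all the signs but one, we can therefore remove the absolute values one at a time without decreasing the expectation. The series converge uniformly in $y$ and in the signs, so we may pass to the limit.
\end{proof}

\subsection{Moments of invariant marked point processes}\label{sect:estimate}

We come to the main technical step. For $1\leq i\leq k$, let $\Lambda_i:X\to O(d_i)$ be measurable, with associated operator $V_i$. Let $(\Omega,\bbP,S)$ be a probability preserving system that carries a function $\Phi\in L^2(\bbP)$ and, for each $i$, a point process $\zeta_i$ on $X\times\{v\in\bbR^{d_i}:|v|\leq1\}$. Denote by $\omega_i$ the projection of $\zeta_i$ on $X$, and set
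\[
\zeta_i[f]:=\int f(x)\cdot v\,d\zeta_i(x,v),\qquad f\in L^1(\mu;\bbR^{d_i}).
\]
We make two assumptions:
\begin{enumerate}[label=(H\arabic*)]
\item for every $i$ and $f$, we have $\zeta_i[f]\circ S=\zeta_i[V_if]$ almost surely;
\item each $\omega_i$ is Poisson of intensity $\mu/n$, for a fixed $n\geq1$, and $\omega_1,\dots,\omega_k$ and the sequence $(\Phi\circ S^t)_{t\geq0}$ are mutually independent.
\end{enumerate}
No independence is required of the marks $v$. They may depend on each other, on all the $\omega_i$, and on $\Phi$.

\begin{prop}\label{prop:estimate}
Assume (H1) and (H2). Let $f_i:X\to\bbR^{d_i}$ satisfy $\|f_i\|_1\leq1$ and $\|f_i\|_2\leq1$, and assume that $f_1$ has continuous spectrum. Then
\[
\Big|\bbE\Big[\Phi\prod_{i=1}^k\zeta_i[f_i]\Big]\Big|\leq2^{(k-1)/2}\,d_1\cdots d_k\,\|\Phi\|_2\sum_{i=1}^k\cut{f_i}^{1/2},
\]
where the seminorm of $f_i$ is the one associated with $V_i$.
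\end{prop}

\begin{proof}
Replacing $\mu$ by $\mu/n$ decreases all the norms and seminorms of the $f_i$, so we assume that $n=1$. Fix $N$, set $\Phi_t:=\Phi\circ S^t$, and define a random $k$-linear form on $\bbR^N$ by
\[
L(y_1,\dots,y_k):=\frac1N\sum_{t=0}^{N-1}\Phi_t\prod_{i=1}^ky_{i,t}.
\]
By (H1), the expectation to be bounded is that of $\frac1N\sum_t\Phi_t\prod_i\zeta_i[V_i^tf_i]$. We expand the scalar products in coordinates. This gives $d_1\cdots d_k$ terms, indexed by $c=(c_1,\dots,c_k)$.

Fix $c$. Let $h_{i,t}$ be the $c_i$-th coordinate of $V_i^tf_i$, and let $h_i:=(h_{i,t})_{0\leq t<N}$. Since the coordinates of the marks lie in $[-1,1]$, the term indexed by $c$ is of the form $L(y_1,\dots,y_k)$, with $y_i\in\Gamma(\omega_i,h_i)$. On a larger probability space, take Poisson processes $\omega'_1,\dots,\omega'_k$ of intensity $\mu$, independent of each other and of everything else. Set $\xi_i:=\omega_i(h_i)-\omega_i'(h_i)\in\bbR^N$ and, for $0\leq j\leq k$,
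\[
M_j(c):=\bbE\max\big\{|L(\xi_1,\dots,\xi_j,y_{j+1},\dots,y_k)|\;:\;y_i\in\Gamma(\omega_i,h_i)\text{ for }i>j\big\}.
\]
The left-hand side of the proposition is at most $\sum_cM_0(c)$. Note that the marks no longer appear in these quantities.

For $1\leq j\leq k$, consider the random seminorm
\[
p_j(y):=\max\big\{|L(\xi_1,\dots,\xi_{j-1},y,y_{j+1},\dots,y_k)|\;:\;y_i\in\Gamma(\omega_i,h_i)\text{ for }i>j\big\}.
\]
By (H2), it is independent of $(\omega_j,\omega'_j)$. Applying Lemma \ref{lem:sampling} conditionally, we get
\[
M_{j-1}(c)\leq M_j(c)+\bbE\max_{\Gamma(\mu,h_j)}p_j .
\]
Every $y\in\Gamma(\mu,h_j)$ satisfies $|y_t|\leq1$ and $\frac1N\sum_t|y_t|\leq\cutN{f_j}$. So the Cauchy--Schwarz inequality yields
\[
\max_{\Gamma(\mu,h_j)}p_j^2\leq\cutN{f_j}\cdot\frac1N\sum_{t=0}^{N-1}\Phi_t^2\prod_{i<j}\xi_{i,t}^2\prod_{i>j}\omega_i(|h_{i,t}|)^2 .
\]
In each term the factors are independent, and
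\[
\bbE\,\xi_{i,t}^2=2\|h_{i,t}\|_2^2\leq2,\qquad\bbE\,\omega_i(|h_{i,t}|)^2=\|h_{i,t}\|_1^2+\|h_{i,t}\|_2^2\leq2 .
\]
Summing over $j$, we obtain
\begin{equation}\label{eq:telescope}
M_0(c)\leq M_k(c)+2^{(k-1)/2}\|\Phi\|_2\sum_{j=1}^k\cutN{f_j}^{1/2}.
\end{equation}

It remains to bound $M_k(c)$. We have $M_k(c)^2\leq\bbE\,L(\xi_1,\dots,\xi_k)^2$ and $\bbE[\xi_{i,s}\xi_{i,t}]=2\mu(h_{i,s}h_{i,t})$. By independence,
\begin{align*}
\sum_cM_k(c)^2&\leq\frac{2^k}{N^2}\sum_{s,t}\bbE[\Phi_s\Phi_t]\prod_{i=1}^k\langle V_i^sf_i,V_i^tf_i\rangle\\
&\leq\frac{2^k\|\Phi\|_2^2}{N^2}\sum_{s,t}|\langle V_1^sf_1,V_1^tf_1\rangle|.
\end{align*}
This tends to $0$ by \eqref{eq:wiener}. We conclude by summing \eqref{eq:telescope} over $c$ and letting $N\to\infty$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}\label{sect:conclusion}

By Proposition \ref{prop:necessity}, only the sufficiency of (a) and (b) is left. We first assume that $\bfZ\to\bfX$ is isometric and satisfies (a) and (b), and we write $\calH:=\calH(\bfZ|\bfX)$. For a generalized eigenfunction $\psi$, with cocycle $\Lambda$ and operator $V$, set
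\[
J_\psi f(z):=f(\pi z)\cdot\psi(z).
\]
This defines a bounded operator from $L^2(\mu;\bbR^d)$ to $L^2(\rho)$, and
\begin{equation}\label{eq:J}
(J_\psi f)\circ R=J_\psi(Vf).
\end{equation}
We call a function $J_\psi f$ \emph{elementary} if $|\psi|\leq1$, $E_X\psi=0$, $\|f\|_1\leq1/2$, $\|f\|_2\leq1/2$, and $f$ has continuous spectrum and is supported either in $X_0$ or in an invariant set of finite measure.

\begin{lem}\label{lem:total}
The elementary functions span a dense subspace of $\calH$.
\end{lem}

\begin{proof}
Constants are generalized eigenfunctions, and so are direct sums and tensor products of generalized eigenfunctions. So, for $A\subset X$ of finite measure, the functions $J_\psi f$ with $f$ bounded and supported in $A$ form a unital algebra of bounded functions on $\pi^{-1}A$. This algebra generates the $\sigma$-algebra, hence it is dense in $L^2(\pi^{-1}A)$. The projection of $J_\psi f$ on $\calH$ is $J_{\psi-E_X\psi}f$, and $\psi-E_X\psi$ is a generalized eigenfunction with the same cocycle as $\psi$. Thus the ranges of the $J_\psi$ with $|\psi|\leq1$ and $E_X\psi=0$ span a dense subspace of $\calH$.

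Fix such a $\psi$. By (a), $J_\psi$ vanishes on the functions supported in $X_d$. By (b) and \eqref{eq:J}, it vanishes on the eigenvectors of $V$. If $A$ is invariant and of finite measure, $L^2(A;\bbR^d)$ is the orthogonal sum of its discrete and continuous parts for $V$, and only the continuous part contributes to the range. Since $X_+$ is a countable union of such sets, and $L^1\cap L^2$ is dense in $L^2$ on $X_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for isometric extensions]
Consider a joining $(\eta,w)$ of $\bfZ^*$ with a probability preserving system, under which $\omega:=\pi_*\eta$ is independent of $w$. Let $\Phi_0$ be a bounded function of $w$. Fix $n$, take the $n$-colouring $\eta_1,\dots,\eta_n$ of $\eta$, and let $(\Omega,\bbP,S)$ be the resulting system. The $\eta_i$ are independent Poisson processes of intensity $\rho/n$. Their projections $\omega_i$ form the $n$-colouring of $\omega$, so $w,\omega_1,\dots,\omega_n$ are mutually independent.

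We claim that, for every non-empty $I\subset\{1,\dots,n\}$ and all $F_i\in L^2(\rho)$,
\begin{equation}\label{eq:claim}
\bbE\Big[\Phi_0\prod_{i\in I}\hat\eta_i(F_i)\Big]=0 .
\end{equation}
Because the $\eta_i$ are independent and Poisson, the left-hand side is at most $\|\Phi_0\|_2\prod_{i\in I}\|F_i\|_2$ in absolute value. It is thus a continuous multilinear form on $L^2(\rho)$. By Lemma \ref{lem:total}, we may assume that, for some $I'\subset I$, the function $F_i=J_{\psi_i}f_i$ is elementary when $i\in I'$, and $F_i\in L^2(\mu)$ when $i\in I\setminus I'$.

If $I'$ is empty, \eqref{eq:claim} follows from the independence of $w,\omega_1,\dots,\omega_n$. Otherwise, set
\[
\Phi:=\Phi_0\prod_{i\in I\setminus I'}\hat\omega_i(F_i)\in L^2(\bbP),
\]
and, for $i\in I'$, let $\zeta_i$ be the image of $\eta_i$ under $(\pi,\psi_i)$. Assumption (H1) follows from \eqref{eq:J}. Assumption (H2) holds because every $\Phi\circ S^t$ is a function of $w$ and $(\omega_i)_{i\notin I'}$. Since $E_X\psi_i=0$, we have $\hat\eta_i(J_{\psi_i}f)=\zeta_i[f]$ for all $f\in L^1\cap L^2$.

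Let $0<\eps<1/2$. For each $i\in I'$, there is a function $f_i^\eps$ with continuous spectrum such that
\[
\|f_i^\eps\|_1\leq1,\qquad\|f_i^\eps\|_2\leq1,\qquad\|f_i^\eps-f_i\|_2\leq\eps,\qquad\cut{f_i^\eps}\leq\eps .
\]
If $f_i$ is supported in $X_0$, this is Proposition \ref{prop:approx}. Otherwise, Lemma \ref{lem:finite} lets us take $f_i^\eps=f_i$. Proposition \ref{prop:estimate} now gives
\[
\Big|\bbE\Big[\Phi\prod_{i\in I'}\hat\eta_i(J_{\psi_i}f_i^\eps)\Big]\Big|\leq C\sqrt\eps,
\]
where $C$ does not depend on $\eps$. Letting $\eps\to0$ and using the continuity in $L^2$, we get \eqref{eq:claim}.

Take $F_i=\one_{B_i}$ with $\rho(B_i)<\infty$. Expanding $\eta_i(B_i)=\hat\eta_i(\one_{B_i})+\rho(B_i)/n$, we deduce that
\[
\bbE\Big[\Phi_0\prod_{i=1}^n\eta_i(B_i)\Big]=\bbE[\Phi_0]\prod_{i=1}^n\frac{\rho(B_i)}n .
\]
If $\Phi_0\geq0$ and $\bbE[\Phi_0]=1$, Lemma \ref{lem:moments} shows that $\eta$ still has law $\rho^*$ under $\Phi_0\,d\bbP$. So $\eta$ is independent of $w$.
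\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for distal extensions]
Let $(\bfZ_\alpha)$ be a distal tower, and let $\calB_\alpha$ be the corresponding $\sigma$-algebras on $Z$. We have $\calH(\bfZ_{\alpha+1}|\bfZ_\alpha)\subset\calH(\bfZ|\bfX)$, and the dissipative part of $\bfZ_\alpha$ is the preimage of $X_d$. So each step of the tower satisfies (a) and (b), and each $\bfZ_{\alpha+1}^*\to\bfZ_\alpha^*$ is confined.

Take a joining $(\eta,w)$ as above. We show by induction that $w$ is independent of $\calB_\alpha^*:=\sigma(\eta(B):B\in\calB_\alpha)$. For $\alpha=0$, this is our assumption, and the successor step has just been proved. Let $\alpha$ be a limit ordinal. Since $\calB_0$ is $\sigma$-finite, every $B\in\calB_\alpha$ of finite measure can be approximated in measure by sets $B'\in\bigcup_{\beta<\alpha}\calB_\beta$, and $\bbE|\eta(B)-\eta(B')|\leq\rho(B\triangle B')$. So $\calB_\alpha^*$ is generated by the increasing family $(\calB_\beta^*)_{\beta<\alpha}$, and independence passes to the limit.
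\end{proof}

\section{Relative unique ergodicity and Poisson splittings}\label{sect:marked}

In this section, the marked process is no longer known to be Poisson. We then lose the continuity in $L^2$ used in \eqref{eq:claim}, and we need the seminorm to vanish exactly. For this reason, bounded eigenfunctions take the place of square integrable ones.

\subsection{Bounded eigenvectors}

We keep the notation of Section \ref{sect:seminorm}, and we extend the scalar product bilinearly to $\bbC^d$. The next lemma is a form of the Jones--Lin characterization of weakly mixing vectors \cite{JL}. We include a proof for our setting.

\begin{lem}\label{lem:JL}
Let $f\in L^1$. If $\langle e,f\rangle=0$ for every eigenvector $e\in L^\infty(\mu;\bbC^d)$ of $V$, then $\cut f=0$.
\end{lem}

\begin{proof}
Take $Q$ as in \eqref{eq:Q}. By the spectral theorem, there is a unitary map $\mathcal F$ from $L^2(Q;\bbC)$ onto some $L^2(\Sigma,\sigma)$, with $\sigma$ finite, that turns composition with $V$ into multiplication by a function $\lambda:\Sigma\to\bbU$. Apply it to each coordinate of $\gamma_x$, and let $e_s(x)$ be a jointly measurable version of $(\mathcal F\gamma_x)(s)$.

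By \eqref{eq:gamma}, we have $Ve_s=\lambda(s)e_s$ for a.e.\ $s$. Since $\int|e_s(x)|^2d\sigma(s)\leq1$, the function $|e_s||f|$ is integrable for a.e.\ $s$. As $|e_s|$ is invariant, each truncation $e_s\one_{|e_s|\leq r}$ is zero or a bounded eigenvector. Dominated convergence then gives $\langle e_s,f\rangle=0$. But $s\mapsto\langle e_s,f\rangle$ is the image under $\mathcal F$ of $b\mapsto\int f(x)\cdot\gamma_x(b)\,d\mu(x)=\langle b,f\rangle$. So the right-hand side of \eqref{eq:Q} is zero.
\end{proof}

\subsection{Relative unique ergodicity}

The extension \eqref{eq:ext} is \emph{relatively uniquely ergodic} if $(\mu\otimes m_G)^*$ is the only $(T_\phi)_*$-invariant probability measure that projects onto $\mu^*$. This is proved in \cite[Theorem 3.6]{BRR} when $T_\phi$ has infinite ergodic index.

\begin{thm}\label{thm:rue}
For any system $\bfX$ and any cocycle $\phi:X\to G$, the extension \eqref{eq:ext} is relatively uniquely ergodic if and only if every bounded eigenfunction of $T_\phi$ depends only on $x$.
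\end{thm}

\begin{proof}
Set $\rho:=\mu\otimes m_G$, and assume first the condition on eigenfunctions. Let $\tau:G\to O(d)$ be a non-trivial irreducible representation, and let $V$ be the operator associated with $\tau(\phi)^{-1}$. Suppose that $e$ is bounded and $Ve=\lambda e$. For each $v$, the function $F(x,g):=e(x)\cdot\tau(g)^{-1}v$ is bounded, has mean zero in $g$, and satisfies $F\circ T_\phi=\lambda F$. So it vanishes, and $e=0$. Thus $V$ has no bounded eigenvector and, by truncation, no eigenvector in $L^2$. By Lemma \ref{lem:JL}, every $f\in L^1\cap L^2$ satisfies $\cut f=0$, and it has continuous spectrum.

Let $\eta$ be an invariant point process on $X\times G$ that projects onto $\mu^*$. Take its $n$-colouring $(\eta_i)$, with projections $(\omega_i)$, and sets $A_i\subset X$ of finite measure. Let each $\chi_i$ be either the constant $1$, or a coefficient $g\mapsto v_i'\cdot\tau_i(g)^{-1}v_i$ of a non-trivial irreducible orthogonal representation, with $|v_i|\leq1$. Let $I$ be the set of indices of the second kind. If $I\neq\emptyset$, we apply Proposition \ref{prop:estimate} to the colours $i\in I$, with the marks \eqref{eq:psi}, with small multiples of the functions $\one_{A_i}v_i'$, and with $\Phi:=\prod_{i\notin I}\omega_i(A_i)$. We get
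\[
\bbE\prod_{i=1}^n\eta_i(\one_{A_i}\otimes\chi_i)=0 .
\]
If $I=\emptyset$, this expectation is $\prod_i\mu(A_i)/n$. By the Peter--Weyl theorem, these values determine the finite measure $B_1\times\dots\times B_n\mapsto\bbE\prod_i\eta_i(A_i\times B_i)$ on $G^n$, which must be $(\prod_i\mu(A_i)/n)\,m_G^{\otimes n}$. By Lemma \ref{lem:moments}, $\eta$ has law $\rho^*$.

Conversely, if the condition fails, $T_\phi$ has an eigenfunction $e$ with $|e|\leq1$ and $E_Xe=0$. Let $\lambda$ be its eigenvalue. For $\theta\in\bbU$, the measure $\rho_\theta:=(1+\re(\theta e))\rho$ projects onto $\mu$, and $T_\phi$ sends it to $\rho_{\theta\bar\lambda}$. So $\int_\bbU\rho_\theta^*\,d\theta$, where $d\theta$ is the Haar probability measure, is invariant and projects onto $\mu^*$. Choose $B$ of finite measure with $\int_Be\,d\rho\neq0$. The probability that $B$ contains no point is $\int\exp(-\rho_\theta(B))\,d\theta$, which exceeds $\exp(-\rho(B))$ by strict convexity. So this invariant measure is not $\rho^*$.
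\end{proof}

\subsection{Ergodic splittings}

Let $K$ be a standard Borel space. An \emph{invariant marking} of $\bfX^*$ is a $(T\times\Id)_*$-invariant point process on $X\times K$ whose projection on $X$ has law $\mu^*$. When $K$ is finite, it is called a \emph{splitting}. A splitting is a Poisson process exactly when the points carrying the different marks form independent Poisson processes. Assertions (ii) and (iii) below are proved in \cite[Theorems 3.1 and 2.6]{JRR} when $T$ has infinite ergodic index.

\begin{thm}\label{thm:split}
Assume that $\bfX^*$ is ergodic. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every bounded eigenfunction of $T$ is invariant;
\item every ergodic invariant marking of $\bfX^*$ is a Poisson process;
\item every ergodic splitting of $\bfX^*$ is a Poisson process.
\end{enumerate}
\end{thm}

If $T$ is ergodic, the intensity in (ii) has to be a product measure, so the marks are i.i.d.\ and independent of the positions.

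\begin{proof}
Assume (i). Let $\eta$ be an ergodic invariant marking, with intensity $\nu$ and $n$-colouring $(\eta_i)$. Take sets $A_i\subset X$ of finite measure and $B_i\subset K$, and define
\[
a_i^N:=\frac1N\sum_{t=0}^{N-1}\one_{A_i}\circ T^t,\qquad Y_i^N:=\eta_i(a_i^N\otimes\one_{B_i}).
\]
We work with $d=1$ and $\Lambda=1$. The function $\one_{A_i}-a_i^N$ is orthogonal to all bounded invariant functions, so its seminorm is zero by (i) and Lemma \ref{lem:JL}. It has continuous spectrum because $\mu(X_+)=0$. Proposition \ref{prop:estimate}, with $\Phi=1$ and with marks given by $\one_{B_i}$, yields
\begin{equation}\label{eq:split}
\bbE\prod_{i\in I}\big(\eta_i(A_i\times B_i)-Y_i^N\big)=0
\end{equation}
for every non-empty $I\subset\{1,\dots,n\}$.

Let $N\to\infty$. By the ergodic theorem, $\bbE[Y_i^N\,|\,\eta]=\eta(a_i^N\otimes\one_{B_i})/n$ tends to $\nu(A_i\times B_i)/n$ in $L^2$. The conditional variance of $Y_i^N$ has expectation at most $\|a_i^N\|_2^2$, which tends to $0$ since $\mu(X_+)=0$. Moreover, $Y_i^N$ is bounded in every $L^p$, $p<\infty$, as it is dominated by an average of Poisson variables of parameter $\mu(A_i)$. So $Y_i^N\to\nu(A_i\times B_i)/n$ in every such $L^p$. Passing to the limit in \eqref{eq:split}, for all $I$, we get $\bbE\prod_{i=1}^n\eta_i(A_i\times B_i)=\prod_{i=1}^n\nu(A_i\times B_i)/n$. Lemma \ref{lem:moments} gives (ii), and (iii) is a special case of (ii).

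Assume now that (i) fails, and let $e$ be an eigenfunction with $|e|\leq1$ and eigenvalue $\lambda\neq1$. With $\mu_\theta^\pm:=\frac12(1\pm\re(\theta e))\mu$, the measure $\int_\bbU(\mu_\theta^+)^*\otimes(\mu_\theta^-)^*\,d\theta$ defines a splitting with marks $\pm$. Since $\mu^*$ is ergodic, its ergodic components are also splittings. Suppose that they are Poisson. Their intensities are invariant, so the second factorial moment measure of the points marked $+$ is invariant under $T\times\Id$. The density of this measure with respect to $\mu\otimes\mu$ is
\[
\tfrac14+\tfrac18\re\big(e(x)\overline{e(y)}\big).
\]
Hence $\re(\lambda^t\,e\otimes\bar e)$ does not depend on $t$. Averaging over $t$ gives $\re(e\otimes\bar e)=0$, which forces $e=0$. This contradiction shows that (iii) fails.
\end{proof}

\section{Non-confined extensions over conservative systems}\label{sect:beyond}

We now show that Corollary \ref{cor:main} does not extend to arbitrary extensions. Our examples are products $\bfZ=\bfX\otimes\bfY$, where $\bfY$ is probability preserving.

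Both constructions use the following rank one systems. Take positive integers $(q_k)_{k\geq0}$ and $(r_k)_{k\geq0}$, with $r_k\geq2$ and $q_{k+1}\geq2r_kq_k$. The tower of order $0$ has $q_0$ levels of measure $1$. To get the tower of order $k+1$, cut the tower of order $k$ into $r_k$ equal columns, stack them, and add spacers at the very top until the height is $q_{k+1}$. The resulting system is conservative and ergodic. Its measure is infinite, because the measure of the tower at least doubles at each step.

\subsection{A characterization of distal systems}

\begin{thm}\label{thm:distal}
An ergodic probability preserving system $\bfY=(Y,\nu,S)$ is distal if and only if $(\bfX\otimes\bfY)^*\to\bfX^*$ is confined for every conservative ergodic system $\bfX$ of infinite measure.
\end{thm}

We use two known results on relative entropy.
\begin{itemize}
\item Let $\pi:\bfZ\to\bfX$ be an extension, where $\bfX$ is conservative, ergodic and infinite, and let $\mu(A)=1$. The relative entropy of $\bfZ^*$ over $\bfX^*$ equals that of the induced map $R_{\pi^{-1}A}$ over $T_A$. This is due to Janvresse, Meyerovitch, Roy and de la Rue \cite[Proposition 7.1]{JMRR}.
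\item An ergodic probability preserving system with positive relative entropy over a factor has a non-trivial Bernoulli factor independent of that factor. This is Thouvenot's relative version of Sinai's theorem \cite{Thouvenot} (see also \cite{Seward}).
\end{itemize}
That a non-distal $\bfY$ creates relative entropy over a suitable $\bfX$ is a result of Danilenko and Rudolph \cite{DR}. We include an argument for the form that we need.

\begin{proof}
If $\bfY$ is distal, so is the extension $\bfX\otimes\bfY\to\bfX$, and Corollary \ref{cor:main} applies.

Otherwise, by the Furstenberg--Zimmer theorem \cite[Chapter 10]{Glasner}, $\bfY$ is relatively weakly mixing over a proper factor $\sigma$-algebra $\calD$. This means that, for all sets $B$ and $B'$,
\[
\nu(B\cap S^{-q}B'\,|\,\calD)-\nu(B\,|\,\calD)\,\nu(S^{-q}B'\,|\,\calD)\longrightarrow0
\]
in $L^2$, along a set of integers $q$ of density one. For every finite partition $\beta$, it follows that $H(\beta\vee S^{-q}\beta\,|\,\calD)\to2H(\beta\,|\,\calD)$ along a set of density one.

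Choose a finite partition $\beta_0$ with $H(\beta_0\,|\,\calD)=2\delta>0$. Then choose inductively $q_k$, with $q_{k+1}\geq4q_k$, so that $\beta_{k+1}:=\beta_k\vee S^{-q_k}\beta_k$ satisfies $H(\beta_{k+1}\,|\,\calD)\geq2H(\beta_k\,|\,\calD)-\delta$. We get $H(\beta_k)\geq H(\beta_k\,|\,\calD)\geq(2^k+1)\delta$, and
\[
\beta_k=\bigvee_{t\in I_k}S^{-t}\beta_0,\quad\text{where }I_k:=\Big\{\sum_{j<k}\epsilon_jq_j:\epsilon_j\in\{0,1\}\Big\}.
\]
Let $\bfX$ be the rank one system with heights $q_k$ and with $r_k=2$, and let $A$ be the base of the tower of order $0$. In the tower of order $k$, the set $A$ is the union of the $2^k$ levels indexed by $I_k$. So, if $0=t_0(x)<t_1(x)<\cdots$ are the times at which $x\in A$ visits $A$, the first $2^{k+1}$ of them contain a translate of $I_k$. The relative entropy of $(T\times S)_{A\times Y}$ over $T_A$ is therefore at least
\[
\lim_{N\to\infty}\frac1N\int_AH\Big(\bigvee_{j<N}S^{-t_j(x)}\beta_0\Big)d\mu(x)\geq\liminf_{k\to\infty}\frac{H(\beta_k)}{2^{k+1}}\geq\frac\delta2 .
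\]
By the two results quoted above, the ergodic system $(\bfX\otimes\bfY)^*$ has a non-trivial factor independent of $\bfX^*$. Joining it with this factor shows that the extension is not confined.
\end{proof}

\subsection{An example with zero entropy}

In view of the last proof, one might hope that relative entropy is the only obstruction over a conservative ergodic infinite base. This is false. Recall that a system is \emph{rigid} along a sequence $q_k\to\infty$ if $f\circ T^{q_k}\to f$ in $L^2$ for every $f\in L^2(\mu)$. There exist rigid infinite systems of infinite ergodic index (see for instance \cite{Adams}).

\begin{prop}\label{prop:rigid}
Let $\bfX$ be a rigid system, with $\mu$ infinite and non-atomic. There is a weakly mixing probability preserving system $\bfY$ such that $(\bfX\otimes\bfY)^*$ has zero entropy and $(\bfX\otimes\bfY)^*\to\bfX^*$ is not confined. If $\bfX$ has infinite ergodic index, so does $\bfX\otimes\bfY$.
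\end{prop}

\begin{proof}
Identify $(X,\mu)$ with $\bbR_+$ and its Lebesgue measure, and let $f(x):=\exp(-x)$. Set $r_k:=2^{k+1}$. From a rigidity sequence, extract $(q_k)$ such that $q_{k+1}\geq2r_kq_k$ and $\|f\circ T^{q_k}-f\|_2\leq4^{-k}$. Let $\bfW=(W,\nu,S)$ be the rank one system with these parameters. We take $\bfY:=\bfW^*$, which is weakly mixing.

For $w\in W$ and $k$ large, let $\ell_k(w)$ be the index of the level that contains $w$ in the tower of order $k$. We have $\ell_{k+1}(w)-\ell_k(w)=jq_k$ for some $0\leq j<r_k$, so
\[
\|f\circ T^{-\ell_{k+1}(w)}-f\circ T^{-\ell_k(w)}\|_2\leq2^{1-k}.
\]
Hence $f\circ T^{-\ell_k(w)}$ converges, in $L^2$ and a.e., to a function $f_w$, which we can take jointly measurable in $(x,w)$. Since $\ell_k(Sw)=\ell_k(w)+1$ for large $k$, we have $f_{Sw}\circ T=f_w$. The convergence in $L^2$ gives $\mu(f_w>s)=\mu(f>s)$ for all $s>0$. This is a finite continuous function of $s$, which tends to infinity as $s\to0$. So, for $\mu^*\otimes\nu$-almost every $(\omega,w)$, the function $f_w$ reaches its maximum over the points of $\omega$ at a single point $m(\omega,w)$, and
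\begin{equation}\label{eq:select}
m(T_*\omega,Sw)=Tm(\omega,w).
\end{equation}

A point of $(X\times Y)^*$ can be written $\sum_{x\in\omega}\delta_{(x,y_x)}$. Given $\omega$, the marks $y_x$ are independent Poisson processes on $W$ of intensity $\nu$, and the sets $W_x:=\{w:m(\omega,w)=x\}$, $x\in\omega$, form a partition of $W$ modulo $\nu$. Therefore
\[
\zeta:=\sum_{x\in\omega}y_x(\,\cdot\cap W_x)
\]
has law $\nu^*$ conditionally on $\omega$. By \eqref{eq:select}, $\zeta$ is a factor map from $(\bfX\otimes\bfY)^*$ onto $\bfY$. It is independent of $\bfX^*$, so the extension is not confined.

If $B$ is a union of levels of the tower of order $k$, then $\nu(S^{q_k}B\triangle B)\leq2\nu(B)/r_k$. So $\bfW$ is rigid along $(q_k)$. Rigidity along a given sequence passes to products and to Poisson suspensions. Thus $(\bfX\otimes\bfY)^*$ is rigid, and its entropy is zero.

Finally, assume that $\bfX$ has infinite ergodic index. The bounded eigenfunctions of $\bfX^{\otimes k}$ are constant, because its square is ergodic. By Keane's criterion \cite[Section 2.7]{Aaronson}, the product of $\bfX^{\otimes k}$ with any ergodic probability preserving system is then conservative and ergodic. We apply this to $\bfY^{\otimes k}$.
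\end{proof}

\begin{rmq}
Theorem \ref{thm:main} settles the case of distal extensions, but we have no criterion for an arbitrary extension of a fixed base. The construction in Proposition \ref{prop:rigid} depends on rigidity. We do not know whether, over a null recurrent Markov shift, every extension of zero relative entropy gives a confined Poisson extension.
\end{rmq}

\end{document}
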